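\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cut}{\mathcal{C}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\len}{\mathrm{len}}

\begin{document}

\title{Logarithmic wedges of $\mathbb{Z}^d$ and the perimeter correction to the area law in supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\geq 3$, and let $\G_{a,b}$ be the wedge of $\Z^d$ whose cross-section at distance $x$ from the tip is a cube of side $(a\log(1+x))^{1/(d-1)}+b$. We show that the critical probability of bond percolation on $\G_{a,b}$ solves $\tau(p)=1/a$, where $\tau$ is the surface tension. There is $b_c\in(0,\infty)$ such that the transition is continuous for $b<b_c$ and discontinuous for $b>b_c$. For first-passage percolation with any weights of finite mean that vanish with probability $p\in(p_c(\Z^d),1)$, the passage time to distance $n$ has growth exponent $(1-a\tau(p))_+$. We also give a series test for percolation on every monotone wedge with cubic cross-sections. The planar theory of Grimmett, Chayes-Chayes and Damron-Lam rests on path duality and Ornstein-Zernike estimates. Our substitute holds in the whole supercritical phase: a tube of width $L$ and length $L^d$ is blocked with probability $\exp(-\tau L^{d-1}+\Theta(L^{d-2}))$. The same proof shows that, for square loops, the area law of plaquette percolation holds with an error of at most the order of the perimeter.
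\end{abstract}

\section{Introduction}

\subsection{Background and the model}

\subsubsection{FPP on wedge graphs}

Fix $d\geq 3$, put $m=d-1$, and write vertices of $\Z^d$ as $(x,y)\in\Z\times\Z^m$. We call $x$ the axial coordinate and set $\Lambda_L=\{0,\dots,L-1\}^m$. Given a function
\begin{equation}\label{eq: f}
f:[0,\infty)\to[0,\infty)\text{ that is nondecreasing and unbounded},
\end{equation}
the \underline{wedge} $\G_f$ is the subgraph of $\Z^d$ induced by
\[
\{(x,y): x\geq 0,\ y\in\Lambda_{L(x)}\},\qquad\text{where } L(x)=\lfloor f(x)\rfloor+1.
\]
In first-passage percolation (FPP), the edges carry i.i.d.~nonnegative weights $(t_e)$ with distribution function $F$. We study $T_f(0,P(n))$, the least total weight of a path in $\G_f$ from the origin to the hyperplane $P(n)=\{x=n\}$. An edge is \underline{open} if $t_e=0$ and \underline{closed} otherwise, so the open edges form bond percolation with parameter $p=F(0)$. We write $\PP_p$ for its law and $p_c$ for the critical probability of $\Z^d$.

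For $p<p_c$, passage times grow linearly even on the full lattice \cite{K86}. For $p>p_c$, they stay tight on the full lattice, but a thin wedge can force every path to pay at a sparse sequence of bottlenecks. Ahlberg \cite{A15} observed that on planar wedges of logarithmic width the growth is sublinear even when all open clusters are finite. Damron-Lam \cite{DL25} found its order, assuming that $F$ has a gap above zero. For width $a\log x$ and $p>1/2$, the growth exponent is $(1-a/\xi(1-p))_+$, where $\xi$ is the subcritical correlation length.

\subsubsection{Percolation on wedge graphs}

Let $\theta_f(p)$ be the probability that the open cluster of $0$ in $\G_f$ is infinite, and let $p_c(f)=\sup\{p:\theta_f(p)=0\}$. The transition is \underline{discontinuous} if $\theta_f(p_c(f))>0$ and \underline{continuous} otherwise. In the plane, Grimmett \cite{G83} proved that $\xi(1-p_c(f))=a$ when the width is $a\log x$. Chayes-Chayes \cite{CC86}, in their study of wedges of $\Z^d$, found that adding $b\log\log x$ to this width can make the transition discontinuous. By \cite{DL25}, it does so exactly when $b>a$.

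These planar results use the fact that a bottleneck is a dual path. The last one also needs the probability of such a path up to constants, which comes from the Ornstein-Zernike theory of \cite{CCC91}. For $d\geq 3$, a bottleneck is a hypersurface. No renewal structure is available for it, and in $d=3$ it is expected to be rigid for some $p$ and rough for others. To our knowledge, the analogues of the three results have not been proved for any $d\geq3$.

We use three measures of the cost of such a hypersurface. The \underline{ends} of a box $B=[x_1,x_2]\times S$ are $\{x_1\}\times S$ and $\{x_2\}\times S$. We say that $B$ is \underline{cut} if no open path in $B$ joins its ends. The first quantity, for a surface with free boundary, is
\[
q(L)=q_p(L)=\PP_p\left([0,L^d]\times\Lambda_L\text{ is cut}\right).
\]
A \underline{coloring} assigns $+$ or $-$ to each vertex. The \underline{flat} coloring $\eta_0$ is $+$ exactly on $\{x\leq 0\}$. For a coloring $\eta$ of $\Z^d$ and a finite $S\subset\Z^m$, let
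\begin{equation}\label{eq: Z}
Z(S;\eta)=\PP_p\left(\begin{array}{c}\text{some coloring equal to $\eta$ outside a finite subset of $\Z\times S$}\\ \text{has all its bichromatic edges that touch $\Z\times S$ closed}\end{array}\right).
\end{equation}
The second quantity, for a surface with pinned boundary, is $Z(L)=Z(\Lambda_L;\eta_0)$. The third is the probability $W(L)$ that no open circuit of $\Z^d$ uses an odd number of the edges between $\{0\}\times\Lambda_L$ and $\{1\}\times\Lambda_L$. By duality, this is the Wilson loop probability of plaquette percolation, with coefficients modulo $2$ \cite{ACCFR,DS23}.

The \underline{surface tension} is
\[
\tau=\tau(p)=\lim_{L\to\infty}-L^{-m}\log Z(L).
\]
It is an increasing homeomorphism from $(p_c,1)$ onto $(0,\infty)$; we include a proof in Sec.~\ref{sec: tau}. The area law, that is, convergence of $-L^{-m}\log W(L)$ to a positive limit for $p>p_c$, was proved for $d=3$ by Aizenman-Chayes-Chayes-Fr\"ohlich-Russo \cite{ACCFR} (given \cite{GM90}) and for all $d$ by Duncan-Schweinhart \cite{DS23}. See \cite{C06} for the role of $\tau$ in the Wulff construction. The closest earlier result on $q(L)$ is the large deviation principle of Rossignol-Th\'eret \cite{RT10} for maximal flows through tall boxes, which builds on \cite{K87,Z18}.

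All of these results carry an error $o(L^{d-1})$ in the exponent. Finer expansions in long cylinders were obtained by Borgs-Imbrie \cite{BI92} for spin systems at low temperature. An error $o(L^{d-1})$ is enough to locate $p_c(f)$, but it gives no information at that point. Our main task is to find the order of the next term for every $p>p_c$. We measure it by the \underline{line tension}
\begin{equation}\label{eq: kappa}
\kappa(p)=\limsup_{L\to\infty}\kappa_L,\qquad \kappa_L=\frac{\tau L^{m}+\log q(L)}{L^{m-1}}.
\end{equation}

\subsection{Main results}

\subsubsection{Results for logarithmic wedges}

For $a>0$ and $b\in\mathbb{R}$, we write $\G_{a,b}$ and $T_{a,b}$ for $\G_f$ and $T_f$ when
\[
f(x)=\max\left\{0,\ (a\log(1+x))^{1/m}+b\right\}.
\]
Let $p_a$ be the solution of $\tau(p)=1/a$, and put $b_c=a\kappa(p_a)/m$.

\begin{thm}\label{thm: percolation}
For all $a>0$ and $b\in\mathbb{R}$, the critical probability of $\G_{a,b}$ is $p_a$. Moreover $0<b_c<\infty$, and the transition is continuous if $b<b_c$ and discontinuous if $b>b_c$.
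\end{thm}

Thus a bounded displacement of the boundary changes the order of the transition. The next result concerns FPP. Its first two items need no gap condition.

\begin{thm}\label{thm: FPP}
Suppose that $F$ has finite mean and $p=F(0)\in(p_c,1)$. Write $T_n=T_{a,b}(0,P(n))$ and $\beta=(d-2)/(d-1)$.
\begin{enumerate}
\item Almost surely,
\[
\lim_{n\to\infty}\frac{\log(1+T_n)}{\log n}=\lim_{n\to\infty}\frac{\log(1+\EE T_n)}{\log n}=(1-a\tau(p))_+.
\]
\item If $p>p_a$, or if $p=p_a$ and $b>b_c$, then $\sup_n\EE T_n<\infty$.
\item Suppose also that $F(\delta)=p$ for some $\delta>0$.
\begin{enumerate}
\item If $p<p_a$, then $\EE T_n=n^{1-a\tau(p)}\exp\left(O((\log n)^\beta)\right)$.
\item If $p=p_a$ and $b<b_c$, then
\[
\limsup_{n\to\infty}\frac{\log\EE T_n}{(\log n)^\beta}=m\,a^{-1/m}(b_c-b).
\]
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
The stretched exponential in item 3(b) takes the place of the powers of $\log n$ found in the plane \cite{DL25}. The literal analogue of the planar wedge, $f(x)^m=a\log(1+x)+b\log(1+\log(1+x))$, has a continuous transition for every $b\geq 0$. Indeed, the extra term changes \eqref{eq: plateau} below (taken with $b=0$) only by $O(\log L)$.
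\end{rem}

\subsubsection{Results for general wedges}

Let $T_f^B$ be the Bernoulli passage time, in which each closed edge has weight $1$, and define
\[
\Sigma_p(n)=\sum_{x=0}^{n}\frac{q_p(L(x))}{L(x)^d}.
\]

\begin{thm}\label{thm: general}
Let $f$ satisfy \eqref{eq: f} and let $p\in(p_c,1)$.
\begin{enumerate}
\item There is $C=C(d,p,f)$ such that $\frac12\Sigma_p(n)-C\leq\EE T_f^B(0,P(n))\leq C\Sigma_p(n)+C$ for all $n$.
\item $\theta_f(p)>0$ if and only if $\Sigma_p(\infty)<\infty$.
\item If $a=\liminf_{x\to\infty}f(x)^m/\log x$, then $p_c(f)=p_a$, with $p_0=1$ and $p_\infty=p_c$.
\end{enumerate}
\end{thm}

\subsubsection{Results for tubes}

The theorems above rest on the following estimate, which is the main work of the paper.

\begin{thm}\label{thm: tube}
For every $p\in(p_c,1)$ there are $c,C>0$ such that for all large $L$,
\begin{align}
e^{-\tau L^{d-1}+cL^{d-2}}\leq q(L)&\leq e^{-\tau L^{d-1}+CL^{d-2}},\label{eq: free}\\
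e^{-\tau L^{d-1}-CL^{d-2}}\leq Z(L)&\leq e^{-\tau L^{d-1}},\label{eq: pinned}
\end{align}
and $Z(L)\leq W(L)\leq 2q(L)$. In particular, $0<\kappa(p)<\infty$ and
\[
-\log W(L)=\tau L^{d-1}+O(L^{d-2}).
\]
\end{thm}

One consequence is a supercritical version of the ``sponge dimensions'' theorem of \cite{G81}.

\begin{cor}\label{cor: sponge}
Let $p\in(p_c,1)$ and $n^\ast(L)=L^d/q(L)=\exp(\tau L^{d-1}-\Theta(L^{d-2}))$. As $L\to\infty$, the probability that $[0,n_L]\times\Lambda_L$ is cut tends to $0$ if $n_L/n^\ast(L)\to0$, and to $1$ if $n_L/n^\ast(L)\to\infty$.
\end{cor}

\begin{rem}
We do not prove that $\kappa_L$ converges, and we do not decide the case $b=b_c$. FPP at $p=p_c$ and the fluctuations of $T_n$ are not treated here.
\end{rem}

\subsection{Outline of the paper}

In Sec.~\ref{sec: supercritical} we coarse-grain the cutting surface and show that, in a tube, the flat boundary condition is the cheapest one. Summing over boundary conditions then bounds $q(L)$ by $Z(L)$, at the price of the entropy of the curve along which the surface meets the wall of the tube. There are two obstacles. The surface might run along the wall, and it might reach the wall through many thin, scattered fingers. In Sec.~\ref{sec: tube} we control fingers by a density estimate, modeled on the one for minimal surfaces. We control the area near the wall by an inequality that bounds this area in terms of a small multiple of itself. Sec.~\ref{sec: tau} treats the function $\tau$, Sec.~\ref{sec: general} general wedges, and Sec.~\ref{sec: log} logarithmic ones.

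Intervals are integer intervals, and distances and diameters refer to the sup norm. The constants $c,C>0$ may change from line to line. They depend only on $d$ and $p$, and in Secs.~\ref{sec: general} and \ref{sec: log} also on $f$ and $F$. We write
\[
G(L)=-\log q(L),\qquad g(L)=-\log Z(L).
\]

\section{Supercritical percolation estimates}\label{sec: supercritical}

\subsection{Results from the literature}

A cube of side $N$ (that is, with $N^d$ vertices) is \underline{good} if the configuration restricted to it has a cluster that touches all $2d$ faces, and every other cluster has diameter less than $N/5$. We call the former its \underline{large cluster}. If two good cubes differ by a unit translation, then their large clusters intersect. The first result is \cite[Thm.~3.1]{P96} combined with \cite{GM90}; see also \cite[Sec.~7.4]{G99}.

\begin{prop}[Pisztora, Grimmett-Marstrand]\label{prop: good}
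If $p>p_c$, there is $c>0$ such that for all large $N$, a cube of side $N$ is good with probability at least $1-e^{-cN}$.
\end{prop}

The second is \cite[Thm.~1.5]{BHK}, with vertex sets contracted to points.

\begin{prop}[van den Berg-H\"aggstr\"om-Kahn]\label{prop: BHK}
Consider bond percolation on a finite graph. Let $U,U'$ be disjoint nonempty vertex sets, and let $C_U,C_{U'}$ be the unions of their open clusters. Conditionally on $\{U\not\leftrightarrow U'\}$, any two functions of $(C_U,C_{U'})$ that are increasing in $C_U$ and decreasing in $C_{U'}$ are positively correlated.
\end{prop}

Besides the FKG and BK inequalities and Russo's formula, we use four more facts.
\begin{enumerate}
\item[F1.] Suppose that a box is partitioned into two connected vertex sets. If the edges between them are divided into two nonempty classes, then some unit square contains an edge of each class \cite[Lem.~1]{T13}.
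\item[F2.] If a coloring of a box has $k$ bichromatic edges, then the less frequent color occupies at most $Ck^{d/(d-1)}$ vertices, with $C$ depending only on $d$ and the aspect ratio. (See \cite{BL91} for cubes. For other boxes, pull the coloring back to a cube by a coordinatewise monotone surjection with bounded fibers.)
\item[F3.] At $p_c$, there is almost surely no infinite open cluster in a half-space \cite{BGN91}.
\item[F4.] If $A$ is a decreasing event depending on finitely many edges, then $\log\PP_p(A)/\log(1-p)$ is nondecreasing in $p$ \cite[Thm.~2.38]{G99}.
\end{enumerate}

\subsection{Coarse graining}

Fix $p\in(p_c,1)$ and a large integer $K$. Let $B$ be a box with all sides at least $3K$. Partition each side into intervals having at least $K$ and fewer than $2K$ points. The products of these intervals are the \underline{cells}. They are indexed by a box of $\Z^d$, and the distance between cells is that between their indices. Cells at distance $1$ are $*$-adjacent.

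For $v\in B$, let $D_v\subset B$ be the cube of side $2K+1$ whose center is closest to $v$. It contains every vertex of $B$ within distance $K$ of $v$. A cell is \underline{bad} if some $w\in B$ within distance $K+1$ of it has $D_w$ not good. This event depends only on edges with both endpoints in cells at distance at most $4$ from the given one.

Put $\alpha=2^{3^d}$ and $\epsilon=e^{-2}/\alpha$. By Prop.~\ref{prop: good}, we can fix $K$ so that each cell is bad with probability at most $\frac12\epsilon^{9^d}$. By continuity, there is $\delta_0>0$ with $[p-\delta_0,p+\delta_0]\subset(p_c,1)$ such that the bound $\epsilon^{9^d}$ holds under every product measure with edge parameters in this interval. Cells at mutual distance at least $9$ are independent. So for all such measures and every set $X$ of cells,
\begin{equation}\label{eq: peierls}
\PP(\text{all cells of }X\text{ are bad})\leq\epsilon^{|X|}.
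\end{equation}
For a given $X$, a breadth-first search that records which neighbors of each visited cell are present gives
\begin{equation}\label{eq: animals}
\#\{Y: Y\cap X=\emptyset,\ |Y|=k,\ \text{every $*$-component of $X\cup Y$ meets }X\}\leq\alpha^{|X|+k}.
\end{equation}
In particular, at most $\alpha^k$ $*$-connected sets of $k$ cells contain a given cell.

\begin{lem}\label{lem: skeleton}
If $B$ is cut, then it has a coloring $\sigma$, equal to $+$ on the left end and $-$ on the right end, whose bichromatic edges are all closed. It can be chosen so that the cells containing endpoints of these edges are bad and form a $*$-connected set.
\end{lem}

We choose $\sigma$ by a deterministic rule and call this set of cells the \underline{skeleton}. Every axial line contains a bichromatic edge, so the skeleton meets every axial column of cells.

\begin{proof}
Let $C_+$ be the set of vertices joined to the left end by open paths in $B$. We first define a coloring $\sigma_0$ that is constant on each open cluster of $B$. A cluster that meets the left end gets $+$, and one that meets the right end gets $-$. Any other cluster of diameter greater than $K$ gets $-$. In each remaining cluster, choose a vertex $v$, and give the cluster $+$ if and only if $D_v$ is good and its large cluster lies in $C_+$.

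Suppose that $D_w$ is good for all $w\in B$ within distance $K$ of a vertex $u$. The large clusters of these cubes then lie in a single open cluster $C^\ast$ of $B$. We claim that $\sigma_0(u)=+$ if and only if $C^\ast\subset C_+$. There are three cases.
\begin{itemize}
\item If the cluster of $u$ has diameter greater than $K$, it contains a path in $D_u$ of diameter at least $K/2\geq(2K+1)/5$, so it equals $C^\ast$.
\item If it has diameter at most $K$ and meets an end at $w$, then $D_w$ has a face in that end, so $C^\ast$ meets the same end.
\item Otherwise the claim holds by the definition of $\sigma_0$.
\end{itemize}
It follows that a vertex in a cell that is not bad has the same color as all its neighbors. Hence the $\sigma_0$-bichromatic edges are closed and have their endpoints in bad cells.

Let $U$ be the connected component of $\{\sigma_0=+\}$ that contains the left end, and let $U'$ be the component of $B\setminus U$ that contains the right end. Set $\sigma=-$ on $U'$ and $\sigma=+$ elsewhere. Both color classes of $\sigma$ are connected. Every $\sigma$-bichromatic edge joins $U$ to $U'$, so it is $\sigma_0$-bichromatic. Now F1 gives $*$-connectivity.
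\end{proof}

\subsection{The flat boundary condition}

Let $Z_H(S;\eta)$ be the probability in \eqref{eq: Z} with the finite subset taken to be $[-H,H]\times S$. It increases to $Z(S;\eta)$ as $H\to\infty$. For disjoint $S$ and $S'$, witnessing colorings with boundary condition $\eta_0$ combine into one for $S\cup S'$. So FKG gives $Z_H(S\cup S';\eta_0)\geq Z_H(S;\eta_0)Z_H(S';\eta_0)$. Tiling by cubes and single points, we obtain
\begin{equation}\label{eq: tiling}
Z_H(\Lambda_N;\eta_0)\geq Z_H(\Lambda_L;\eta_0)^{\lfloor N/L\rfloor^m}(1-p)^{mLN^{m-1}}.
\end{equation}
Hence, for every $p<1$, the limit defining $\tau$ exists and
\begin{equation}\label{eq: inf}
\tau=\inf_{L,H}\left(-L^{-m}\log Z_H(\Lambda_L;\eta_0)\right).
\end{equation}
In particular $g(L)\geq\tau L^m$, which is the upper bound in \eqref{eq: pinned}.

A coloring of $\Z^d$ is \underline{admissible} if, for some $H$, it is $+$ on $\{x\leq-H\}$ and $-$ on $\{x>H\}$. The next proof uses maxima and minima of interfaces, a familiar device for height functions (see \cite{S05}). Its first step follows the pattern of Remark~2 after \cite[Thm.~1.2]{BHK}.

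\begin{lem}\label{lem: flat}
For every finite $S$ and every admissible $\eta$, we have $Z(S;\eta)\leq Z(S;\eta_0)$.
\end{lem}

\begin{proof}
We drop $S$ from the notation, and first show that for admissible $\eta,\eta'$,
\begin{equation}\label{eq: supermodular}
Z(\eta)Z(\eta')\leq Z(\eta\vee\eta')Z(\eta\wedge\eta').
\end{equation}
Take $H$ large and consider the graph formed by the edges that touch $[-H,H]\times S$. Call its vertices outside $[-H,H]\times S$ terminals. Then $Z_H(\eta)$ is the probability that no open path of this graph joins terminals of different $\eta$-colors. Let $U,U',A,A'$ be the sets of terminals at which $(\eta,\eta')$ equals $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$ respectively. Let $\pi=\PP_p(U\not\leftrightarrow U')$, and write $\EE'$ for expectation given this event. For a vertex set $I$, put
\[
\phi_I=\mathbf{1}_{\{I\cap C_{U'}=\emptyset\}},\qquad\psi_I=\mathbf{1}_{\{I\cap C_U=\emptyset\}}.
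\]
Prop.~\ref{prop: BHK} applies to the functions $\phi_I$ and $-\psi_I$. It gives
\begin{align*}
Z_H(\eta)Z_H(\eta')&\leq\pi^2\,\EE'[\phi_A\psi_{A'}]\,\EE'[\phi_{A'}\psi_A]\leq\pi^2\,\EE'\phi_A\,\EE'\phi_{A'}\,\EE'\psi_A\,\EE'\psi_{A'}\\
&\leq\pi^2\,\EE'[\phi_A\phi_{A'}]\,\EE'[\psi_A\psi_{A'}]=Z_H(\eta\vee\eta')Z_H(\eta\wedge\eta').
\end{align*}
Letting $H\to\infty$ proves \eqref{eq: supermodular}.

Now let $\eta$ be admissible with parameter $H$, and put $\bar\eta(x,y)=-\eta(1-x,y)$. For $N>2H$, consider the $2N$ colorings obtained by translating $\eta$ and $\bar\eta$ axially by $1,\dots,N$. By symmetry, they all have the same value of $Z$. Let $\nu(x,y)$ be the number of them that equal $+$ at $(x,y)$. Repeatedly replacing a pair of colorings by its maximum and minimum, as in a sorting network, turns the family into $\eta^{(1)},\dots,\eta^{(2N)}$, where $\eta^{(j)}$ is $+$ exactly on $\{\nu\geq j\}$. By \eqref{eq: supermodular},
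\[
Z(\eta)^{2N}\leq\prod_{j=1}^{2N}Z(\eta^{(j)}).
\]
Since $N>2H$, the function $\nu$ is nonincreasing in $x$. On each segment $[1-H,H]\times\{y\}$, the colorings $\eta$ and $\bar\eta$ have exactly $2H$ pluses between them. Therefore
\[
\nu(x,y)=2(N+1-x)\quad\text{for }H+1\leq x\leq N+1-H\text{ and all }y.
\]
So $\eta^{(j)}$ is a translate of $\eta_0$ whenever $2H<j\leq2(N-H)$. This gives $Z(\eta)^{2N}\leq Z(\eta_0)^{2N-4H}$, and we let $N\to\infty$.
\end{proof}

\subsection{First bounds for free surfaces}

\begin{lem}\label{lem: first}
For all large $L$, we have
\begin{align}
\PP_p\left([0,(2L)^d]\times\Lambda_L\text{ is cut}\right)&\leq Cq(L),\label{eq: window}\\
cL^m\leq G(L)&\leq\tau L^m+C.\label{eq: first}
\end{align}
These bounds also hold at every parameter in $[p-\delta_0,p+\delta_0]$, with the same constants and the same threshold for $L$.
\end{lem}

\begin{proof}
In a box of cross-section $\Lambda_L$ and length at most $(2L)^d$, \eqref{eq: peierls} and \eqref{eq: animals} bound the probability of a $*$-connected set of at least $k$ bad cells by $CL^{2d}e^{-2k}$. A skeleton has at least $(L/2K)^m$ cells, which proves the lower bound in \eqref{eq: first}.

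Take $k=C_0L^m$ with $C_0$ so large that this probability is at most $(1-p)^{L^m}\leq q(L)$. A skeleton with fewer cells has axial extent at most $2KC_0L^m\leq L^d/4$. It then lies in one of $2^{d+2}$ fixed sub-boxes of length $L^d$, and $\sigma$ shows that this sub-box is cut. This proves \eqref{eq: window}.

If $[0,(2L)^d]\times\Lambda_{2L}$ is cut, then so are $2^m$ disjoint translates of $[0,(2L)^d]\times\Lambda_L$. Thus $G(2L)\geq2^m(G(L)-C)$, which implies $G(2L)-2C\geq2^m(G(L)-2C)$. Iterating,
\[
\frac{G(L)-2C}{L^m}\leq\limsup_{N\to\infty}\frac{G(N)}{N^m}.
\]
Since $q(N)\geq Z_H(\Lambda_N;\eta_0)$ once $N^d\geq2H+2$, the right side is at most $\tau$ by \eqref{eq: tiling} and \eqref{eq: inf}.
\end{proof}

\section{Proof of Thm.~\ref{thm: tube}}\label{sec: tube}

Let $L$ be large, and let $\cut$ be the event that $B=[0,(2L)^d]\times\Lambda_{2L}$ is cut. The cross-section of $B$ consists of $2^m$ translates of $\Lambda_L$, which we call \underline{blocks}. An edge of $B$ whose endpoints project to different blocks is a \underline{seam edge}. Under $\PP^s$, seam edges are open with probability $s\leq p$ and all other edges with probability $p$. The parameter $s$ is needed only for the lower bound in \eqref{eq: free}. Put $G^s=-\log\PP^s(\cut)$. Let $\QQ$ be $\PP^s$ conditioned on $\cut$, and write $\EE_\QQ$ for its expectation. By monotonicity and \eqref{eq: first},
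\begin{equation}\label{eq: Gs}
G^s\leq G(2L)\leq\tau(2L)^m+C.
\end{equation}
Unless we say otherwise, $s\in[p-\delta_0,p]$, and no constant depends on $s$.

Let $n=\lfloor L/K\rfloor$. Split $\{0,\dots,L-1\}$ into $n$ intervals, all with $K$ points except possibly the $\lceil n/2\rceil$-th. Use these intervals and their translates by $L$ to define the cells in each transverse direction, and use any permitted partition in the axial direction. Rank each transverse interval by its position counted from the nearer side of its block, starting from $1$. The \underline{depth} $\dep(z)$ of a cell $z$ is the least of its $m$ ranks. The depths of $*$-adjacent cells differ by at most $1$.

Fix an axial column of cells of depth $\lceil n/2\rceil$ and call it the \underline{spine}. Let $\Gamma$ be the set of bad cells that are joined to the spine by a $*$-path of bad cells. On $\cut$, the set $\Gamma$ contains the skeleton. Define
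\[
u(J)=\EE_\QQ|\Gamma\cap\{\dep\leq J\}|.
\]
Parts I--V prove the following proposition. Its first bound says that the surface has, near the walls, only a bounded multiple of the smallest possible area.

\begin{prop}\label{prop: wall}
For all large $L$,
\begin{align}
u(J)&\leq CJL^{m-1}\quad\text{for }1\leq J\leq n/5,\label{eq: wall}\\
2^mg(L-2K)&\leq G(2L)+CL^{m-1}.\label{eq: compare}
\end{align}
\end{prop}

\medskip\noindent
{\bf I. A crude bound.} Let $\Xi$ be the number of cells that belong to $*$-components of bad cells of size at least $n/4$. Every cell of $\Gamma$ of depth at most $n/5$ is counted in $\Xi$. Summing \eqref{eq: peierls} over families of disjoint $*$-connected sets gives
\[
\EE^se^{\Xi}\leq\exp\Big(CL^{2d}\sum_{k\geq n/4}(e\alpha\epsilon)^k\Big)\leq2.
\]
By Jensen's inequality and \eqref{eq: Gs},
\begin{equation}\label{eq: crude}
u(n/5)\leq\EE_\QQ\Xi\leq G^s+\log2\leq CL^m.
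\end{equation}

\medskip\noindent
{\bf II. A density estimate.} Let $\BB(z,\rho)$ be the set of cells within distance $\rho$ of $z$, and let $V(z,\rho)$ be their union, which is a box of vertices. Call an edge inner if both its endpoints lie in $V(z,\rho)$, and outer otherwise. We say that $\BB(z,\rho)$ is \underline{$\lambda$-soft} if
\[
\PP^s(\cut\mid\text{outer edges})\geq e^{-\lambda}.
\]

\begin{lem}\label{lem: soft}
If $\rho\geq4$ and $\dep(z)+\rho+5<n/2$, then
\[
\QQ\left(z\in\Gamma,\ \BB(z,\rho)\text{ is $\lambda$-soft}\right)\leq e^{\lambda+3-\rho}\,\QQ\left(\Gamma\text{ meets }\BB(z,\rho+5)\right).
\]
\end{lem}

\begin{proof}
If $z\in\Gamma$, then the following two events occur. The first, $A_1$, is that a self-avoiding $*$-path of $\rho-3$ bad cells starts at $z$. It depends on inner edges only, and $\PP^s(A_1)\leq(3^d\epsilon)^{\rho-3}\leq e^{3-\rho}$. The second, $A_2$, is that a $*$-path of bad cells outside $\BB(z,\rho+4)$ joins $\BB(z,\rho+5)$ to the spine. Both $A_2$ and softness depend on outer edges only. Therefore
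\[
\PP^s(z\in\Gamma,\text{ soft})\leq\PP^s(A_1)\,\PP^s(A_2,\text{ soft})\leq e^{3-\rho}e^\lambda\,\PP^s(A_2\cap\cut).
\]
On $A_2$, the set $\Gamma$ meets $\BB(z,\rho+5)$. Divide by $\PP^s(\cut)$.
\end{proof}

A cell $z\in\Gamma$ is \underline{$r$-thin} if $|\Gamma\cap\BB(z,2r)|\leq r^{7/6}$.

\begin{lem}\label{lem: thin}
If $\dep(z)\leq n/10$ and $r$ is an integer in $[1,n/200]$, then
\[
\QQ(z\in\Gamma,\ z\text{ is $r$-thin})\leq Ce^{-r/2}\,\QQ\left(\Gamma\text{ meets }\BB(z,2r+5)\right).
\]
\end{lem}

\begin{proof}
By enlarging $C$, we may assume that $r$ is large. Suppose that $\cut$ occurs and $z$ is $r$-thin, and let $\sigma$ be the coloring of Lem.~\ref{lem: skeleton}. The box $V(z,2r)$ has aspect ratio at most $4$ and contains at most $Cr^{7/6}$ bichromatic edges. Since $d/(d-1)\leq3/2$, F2 shows that at most $Cr^{7/4}$ of its vertices have the minority color. So for some $\rho\in(r,2r]$, the shell $V(z,\rho)\setminus V(z,\rho-1)$ contains at most $Cr^{3/4}$ minority vertices.

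Recolor all of $V(z,\rho-1)$ with the majority color. This does not change the colors on the ends of $B$. Indeed, if $V(z,2r)$ meets an end, then it contains at least $r^2$ vertices of that end, so their common color is the majority color. After recoloring, every bichromatic outer edge of $V(z,\rho)$ was bichromatic before, and so is closed. Every bichromatic inner edge touches a minority vertex of the shell. Hence there are at most $Cr^{3/4}$ inner edges whose closure guarantees $\cut$, whatever the other inner edges do. This means that $\BB(z,\rho)$ is $Cr^{3/4}$-soft. We conclude by summing Lem.~\ref{lem: soft} over $\rho\in(r,2r]$.
\end{proof}

\medskip\noindent
{\bf III. The entropy of a layer.} Index the cells by points of $[0,2^{k_\ast})^d$, with $k_\ast\leq C\log L$. For a set $X$ of cells, let $N_k(X)$ be the number of dyadic cubes of side $2^k$ that meet $X$, and put
\[
\len(X)=\sum_{k=0}^{k_\ast}N_k(X)\geq|X|.
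\]
A nonempty $X$ is determined by listing, from the top scale down, which children of each of these dyadic cubes meet it. So at most $2^{2^d\ell}$ sets have $\len(X)=\ell$. For an integer $j\in[1,n/10]$, define
\[
X_j=\Gamma\cap\{j-4\leq\dep\leq j\},\qquad Y_j=\Gamma\cap\{\dep\leq j-5\}.
\]
Let $\mathcal{R}$ be the set of powers of $2$ in $[1,n/200]$. We claim that for $r=2^k\in\mathcal{R}$,
\begin{equation}\label{eq: Nk}
\EE_\QQ N_k(X_j)\leq Cr^{-7/6}\,\EE_\QQ|\Gamma\cap\{|\dep-j|\leq11r\}|.
\end{equation}
First consider the dyadic cubes of side $r$ that contain a cell of $X_j$ which is not $r$-thin. Each has more than $r^{7/6}$ cells of $\Gamma$ within distance $2r$, and each cell is within distance $2r$ of at most $6^d$ such cubes. Their number therefore obeys \eqref{eq: Nk}. The number of remaining cubes is at most the number of $r$-thin cells of $X_j$. By Lem.~\ref{lem: thin}, its mean is at most
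\[
Ce^{-r/2}(4r+11)^d\,\EE_\QQ|\Gamma\cap\{|\dep-j|\leq2r+9\}|,
\]
and \eqref{eq: Nk} follows.

The quantity $N_k$ is nonincreasing in $k$. So by \eqref{eq: Nk} at the largest $r\in\mathcal{R}$ and by \eqref{eq: crude}, the scales above $n/200$ contribute at most $CL^{m-7/6}\log L$ to $\EE_\QQ\len(X_j)$. Altogether,
\begin{equation}\label{eq: len}
\EE_\QQ\len(X_j)\leq CL^{m-1}+C\sum_{r\in\mathcal{R}}r^{-7/6}\,\EE_\QQ|\Gamma\cap\{|\dep-j|\leq11r\}|.
\end{equation}

\medskip\noindent
{\bf IV. Comparison with the pinned surface.} Let $S_j\subset\Z^m$ be the projection of the cells of depth greater than $j$. It is a union of $2^m$ cubes of side $L-2jK$, one in each block, and no seam edge touches $\Z\times S_j$. On $\cut$, extend $\sigma$ by $+$ to the left of $B$ and by $-$ to the right of $B$. Let $\eta_j$ equal $\sigma$ on the axial lines through cells of depth $j$, and equal $\eta_0$ elsewhere. It is admissible.

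Fix possible values $X,Y,\eta$ of $X_j,Y_j,\eta_j$. If $\cut$ occurs and these values are taken, then the event in \eqref{eq: Z} with boundary condition $\eta$ occurs for each of the $2^m$ cubes of $S_j$, and all cells of $Y$ are bad. These $2^m+1$ events depend on disjoint sets of edges, because the last one involves only cells of depth at most $j-1$. By Lem.~\ref{lem: flat} and \eqref{eq: peierls},
\[
\PP^s(\cut,\ X_j=X,\ Y_j=Y,\ \eta_j=\eta)\leq\epsilon^{|Y|}Z(L-2jK)^{2^m}.
\]
We now count the triples. The set $X$ is nonempty. On an axial line through cells of depth $j$, the color starts at $+$ and can change only within cells of $X$. So, given $X$, there are at most $2^{(2K)^d|X|}$ possibilities for $\eta$. Every $*$-component of $X\cup Y$ meets $X$, since it is joined to the spine in $\Gamma$. So \eqref{eq: animals} bounds the number of possibilities for $Y$. For a large enough constant $C_1$, we obtain
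\begin{align*}
\EE^s\left[\mathbf{1}_\cut\,e^{|Y_j|-C_1\len(X_j)}\right]&\leq Z(L-2jK)^{2^m}\sum_{\ell\geq1}\left(2^{2^d+(2K)^d}\alpha e^{-C_1}\right)^\ell\sum_{k\geq0}(e\alpha\epsilon)^k\\
&\leq Z(L-2jK)^{2^m}.
\end{align*}
Jensen's inequality under $\QQ$ turns this into
\begin{equation}\label{eq: key}
u(j-5)+2^mg(L-2jK)\leq G^s+C_1\EE_\QQ\len(X_j).
\end{equation}
Since $g(L-2jK)\geq\tau(L-2jK)^m$, the terms of order $L^m$ cancel by \eqref{eq: Gs}, leaving
\begin{equation}\label{eq: key2}
u(j-5)\leq CjL^{m-1}+C_1\EE_\QQ\len(X_j).
\end{equation}

\medskip\noindent
{\bf V. Closing the estimate.} Let $J_0\geq5$ be an integer to be chosen, and define
\[
M=\max\left\{\frac{u(J)}{JL^{m-1}}: J\in\Z,\ J_0\leq J\leq n/5\right\}.
\]
Take an integer $J\in[J_0,n/30]$. We average \eqref{eq: len} over the $J$ integers $j\in(2J,3J]$. For a given $r$, a cell is counted for at most $\min\{J,23r\}$ values of $j$, and only if its depth is at most $3J+11r\leq n/5$. So the average of $\EE_\QQ|\Gamma\cap\{|\dep-j|\leq11r\}|$ is at most
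\[
\min\{1,23r/J\}\,(3J+11r)\,ML^{m-1}\leq80\,rML^{m-1}.
\]
Because $\sum_{r\in\mathcal{R}}r^{-1/6}$ is bounded, the average of $\EE_\QQ\len(X_j)$ is at most $C(1+M)L^{m-1}$. Each of these $j$ has $j-5\geq J$. Hence \eqref{eq: key2} gives
\[
u(J)\leq C_2(J+M)L^{m-1},
\]
where $C_2$ does not depend on $J_0$. By \eqref{eq: crude}, the same bound holds for $n/30<J\leq n/5$ after $C_2$ is enlarged. Therefore $M\leq C_2+C_2M/J_0$. Fixing $J_0\geq2C_2$, we find $M\leq2C_2$. As $u$ is nondecreasing, this proves \eqref{eq: wall}.

Inserting \eqref{eq: wall} in \eqref{eq: len} gives $\EE_\QQ\len(X_1)\leq CL^{m-1}$. Then \eqref{eq: key} with $j=1$ gives \eqref{eq: compare}, and Prop.~\ref{prop: wall} is proved.

\medskip
We can now read off two of the bounds in the theorem. By \eqref{eq: compare} and \eqref{eq: Gs}, we have $g(L-2K)\leq\tau L^m+CL^{m-1}$, which gives the lower bound in \eqref{eq: pinned}. By \eqref{eq: compare} and $g(L-2K)\geq\tau(L-2K)^m$, we have $G(2L)\geq\tau(2L)^m-CL^{m-1}$. This is the upper bound in \eqref{eq: free} for even widths. For odd widths, note that $(2L+1)^d\leq(4L)^d$, so \eqref{eq: window} gives $q(2L+1)\leq Cq(2L)$.

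\medskip\noindent
{\bf VI. Positivity of the line tension.} We show that many seam edges are pivotal for $\cut$. Let $C_+$ and $C_-$ be the sets of vertices joined to the left and right ends by open paths in $B$. Let $\mathcal{S}$ be the set of cells that contain an endpoint of a seam edge. These cells have depth $1$ and fill at least $n^{m-1}$ axial columns, so $|\Gamma\cap\mathcal{S}|\geq n^{m-1}$ on $\cut$.

If $\cut$ occurs and $C_+$ or $C_-$ misses $V(z,R)$, then $\BB(z,R)$ is $0$-soft. By Lem.~\ref{lem: soft} and \eqref{eq: wall}, the expected number of $z\in\Gamma\cap\mathcal{S}$ for which this happens is at most
\[
e^{3-R}(2R+11)^d\,u(R+6)\leq Ce^{-R}R^{d+1}L^{m-1}.
\]
Fix $R$ so large that this is at most $n^{m-1}/2$. Then
\begin{equation}\label{eq: contacts}
\sum_{z\in\mathcal{S}}\QQ\left(C_+\text{ and }C_-\text{ both meet }V(z,R)\right)\geq cL^{m-1}.
\end{equation}

Next we make a local modification in the manner of \cite{AG91}. Suppose that $\cut$ occurs and that $C_+$ and $C_-$ both meet $V=V(z,R)$, where $z\in\mathcal{S}$. Let $V'$ be $V$ with the ends of $B$ removed. It is a $2$-connected box and contains a seam edge $e$. We choose distinct vertices $v_+,v_-\in V'$ and edges $e_+,e_-$ such that $e_\pm$ joins $v_\pm$ to a vertex outside $V'$ that is connected to the corresponding end by an open path avoiding $V'$, possibly of length zero. If $V$ misses the left end, we let $e_+$ be the edge by which an open path from that end first enters $V$. Otherwise, any edge from the left end into $V'$ will do. We treat the right end in the same way. Distinctness can be arranged because either $v_+\in C_+$ and $v_-\in C_-$, or one of the two vertices can be chosen freely.

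By Menger's theorem, $V'$ contains a self-avoiding path from $v_+$ to $v_-$ through $e$. Open $e_+$, $e_-$ and all edges of this path except $e$, and close every other edge that touches $V'$. In the new configuration, $\cut$ occurs and $e$ is pivotal. Only boundedly many edges were changed, so
\[
\QQ\left(C_+\text{ and }C_-\text{ both meet }V\right)\leq C\,\QQ(\text{some seam edge in }V\text{ is pivotal}).
\]
With \eqref{eq: contacts} and Russo's formula, this yields
\[
\frac{\mathrm{d}G^s}{\mathrm{d}s}\geq\EE_\QQ\#\{\text{pivotal seam edges}\}\geq cL^{m-1}\quad\text{for }s\in[p-\delta_0,p].
\]
At $s=0$ the blocks are decoupled, so $G^0\geq2^m(G(L)-C)$ by \eqref{eq: window}. Since $G^s$ is nondecreasing on $[0,p]$,
\[
\tau(2L)^m+C\geq G(2L)\geq2^m(G(L)-C)+c\delta_0L^{m-1}.
\]
This is the lower bound in \eqref{eq: free}.

\medskip\noindent
{\bf VII. The Wilson loop.} Let $\mathcal{P}$ be the set of edges between $\{0\}\times\Lambda_L$ and $\{1\}\times\Lambda_L$, and let $\mathcal{P}'$ be the set of all other edges between $P(0)$ and $P(1)$. On the event defining $Z(L)$, the bichromatic edges of the witnessing coloring are those of $\mathcal{P}'$ together with some closed edges. A circuit uses an even number of bichromatic edges and an even number of edges of $\mathcal{P}\cup\mathcal{P}'$. So an open circuit uses an even number of edges of $\mathcal{P}$. Hence $Z(L)\leq W(L)$.

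For the last inequality, let $h=L^d$ and $N=\lfloor h/10\rfloor$. By Prop.~\ref{prop: good}, all cubes of side $N$ in $[-h,h]^d$ are good with probability at least $1-e^{-cL^d}$. Suppose that they are, and that an open path crosses $[-\lfloor h/2\rfloor,\lceil h/2\rceil]\times\Lambda_L$ from end to end. This path meets the large clusters of two such cubes, one at each end, and in between it uses $\mathcal{P}$ an odd number of times. One cube can be moved to the other by unit translations inside $[-h,h]^d$ without touching $\mathcal{P}$. So the two large clusters are also joined by an open path that avoids $\mathcal{P}$. The resulting closed walk contains an open circuit that uses $\mathcal{P}$ an odd number of times. Thus $W(L)\leq q(L)+e^{-cL^d}\leq2q(L)$ for large $L$. This completes the proof of Thm.~\ref{thm: tube}. \qed

\section{The surface tension as a function of $p$}\label{sec: tau}

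\begin{prop}\label{prop: tau}
The function $\tau$ is an increasing homeomorphism from $(p_c,1)$ onto $(0,\infty)$.
\end{prop}

\begin{proof}
By \eqref{eq: first}, $\tau>0$ on $(p_c,1)$. By \eqref{eq: inf} and F4, the ratio $\tau(p)/|\log(1-p)|$ is nondecreasing. So $\tau$ is strictly increasing on $(p_c,1)$ and tends to infinity as $p\uparrow1$.

By \eqref{eq: inf}, $\tau$ is upper semicontinuous on $[0,1)$. For $p>p_c$ and $L$ large, the uniformity in Lem.~\ref{lem: first} gives $\liminf_{p'\to p}\tau(p')\geq(G(L)-C)/L^m$. The right side tends to $\tau(p)$ by \eqref{eq: free}. Hence $\tau$ is continuous on $(p_c,1)$.

By upper semicontinuity, it remains to show that $\tau(p_c)=0$. As for maximal flows \cite{Z00}, this comes from F3. Let $\pi_H$ be the probability at $p_c$ that $0$ is joined to $P(H)$ by an open path in $\{x\geq0\}$. If $[0,H]\times\Lambda_L$ is cut and all edges leaving it transversally are closed, then the event defining $Z(L)$ occurs. By FKG,
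\[
Z(L)\geq(1-\pi_H)^{L^m}(1-p_c)^{2m(H+1)L^{m-1}}.
\]
So $\tau(p_c)\leq-\log(1-\pi_H)$, which tends to $0$ as $H\to\infty$ by F3.
\end{proof}

\section{Proof of Thm.~\ref{thm: general}}\label{sec: general}

Let $\ell_L$ be the least integer $x\geq0$ with $L(x)\geq L$. The cross-section of the wedge equals $\Lambda_L$ for $x\in I_L=[\ell_L,\ell_{L+1})$. Note that $\sum_Lq(L)<\infty$ by \eqref{eq: first}.

\medskip\noindent
{\bf I. Lower bound.} For each $L$, pack $I_L$ from the left with disjoint intervals of $L^d+1$ points. Call the product of such an interval with $\Lambda_L$ a \underline{window}. Let $\mathcal{N}_p(n)$ be the number of windows in $\{x\leq n\}$ that are cut. It is a sum of independent indicators, and
\begin{equation}\label{eq: windows}
\EE\mathcal{N}_p(n)\geq\sum_L\left(\frac{|I_L\cap[0,n]|}{2L^d}-1\right)q(L)\geq\frac12\Sigma_p(n)-C.
\end{equation}
Every path from $0$ to $P(n)$ crosses each of these windows, so $T_f^B(0,P(n))\geq\mathcal{N}_p(n)$. This proves the lower bound in item 1. If $\Sigma_p(\infty)=\infty$, then infinitely many windows are cut almost surely, and $\theta_f(p)=0$.

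\medskip\noindent
{\bf II. Upper bound.} We construct a chain of overlapping boxes $R_k=[x_k,x_k+L_k^d]\times\Lambda_{L_k}$ inside $\G_f$. Start from a large $L_0$ and $x_0=\ell_{L_0}$, and set
\[
(x_{k+1},L_{k+1})=\begin{cases}(x_k+\lfloor L_k^d/2\rfloor,\ L_k)&\text{if }x_k+\lfloor L_k^d/2\rfloor<\ell_{L_k+1},\\ (\ell_{L_k+1},\ L_k+1)&\text{otherwise.}\end{cases}
\]
At most $1+3|I_L\cap[0,n]|/L^d$ indices $k$ have $L_k=L$ and $x_k\leq n$.

Let $\gamma_k$ be an end-to-end crossing of $R_k$ with the least number $Y_k$ of closed edges. If $Y_k\geq i$, then the level sets of the Bernoulli passage time from the left end provide $i$ disjoint closed edge sets that separate the ends. By the BK inequality, $\PP(Y_k\geq i)\leq q(L_k)^i$. In particular, $\EE Y_k\leq2q(L_k)$.

The axial ranges of $R_k$ and $R_{k+1}$ share at least $L_k^d/2$ points. In the shared range, place $N_k=\lceil L_k^m/4\rceil$ disjoint cubes with cross-section $\Lambda_{L_{k+1}}$. Call $k$ \underline{linked} if $Y_k$, $Y_{k+1}$, and the number of these cubes that are not good are all less than $N_k/3$. By Prop.~\ref{prop: good} and \eqref{eq: first},
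\[
\PP(k\text{ is not linked})\leq2^{N_k}e^{-cL_kN_k/3}+q(L_k)^{N_k/3}+q(L_{k+1})^{N_k/3}\leq e^{-cL_k^d}.
\]
If $k$ is linked, some good cube contains no closed edge of $\gamma_k$ or $\gamma_{k+1}$. Both paths cross this cube, so both meet its large cluster, and they are joined at no cost. If $k$ is not linked, we join them by a path of at most $CL_k^d$ edges. The last $\gamma_k$ with $x_k\leq n$ meets $P(n)$. Since $L^de^{-cL^d}\leq Cq(L)$, we obtain
\begin{equation}\label{eq: chain}
\EE T_f^B(0,P(n))\leq C+C\sum_{k:x_k\leq n}q(L_k)\leq C+C\Sigma_p(n).
\end{equation}
This completes item 1. If $\Sigma_p(\infty)<\infty$, then $\sup_nT_f^B(0,P(n))<\infty$ almost surely. By compactness, some infinite self-avoiding path has only finitely many closed edges. So there is an infinite open cluster, and $\theta_f(p)>0$ because $\G_f$ is connected. This completes item 2.

\medskip\noindent
{\bf III. The critical point.} By \eqref{eq: free}, the $x$-th term of $\Sigma_p$ is $\exp(-(\tau(p)+o(1))L(x)^m)$. If $a\tau(p)>1$, the series converges. If $a\tau(p)<1$, choose $a'>a$ with $a'\tau(p)<1$. There are infinitely many $n$ with $L(n)^m\leq a'\log n$. Since $L(x)$ is nondecreasing, these satisfy $\Sigma_p(n)\geq n^{1-a'\tau(p)-o(1)}$, and the series diverges. Item 3 now follows from item 2, Prop.~\ref{prop: tau}, and the monotonicity of $\theta_f$. \qed

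\begin{proof}[Proof of Cor.~\ref{cor: sponge}]
The box contains $\lfloor(n_L+1)/(L^d+1)\rfloor$ disjoint windows, which are cut independently with probability $q(L)$. This gives the limit $1$. The construction in part II, with all $L_k$ equal to $L$, bounds the expected Bernoulli crossing time of the box by $C(1+n_L/L^d)q(L)$. This gives the limit $0$.
\end{proof}

\section{Proofs of Thm.~\ref{thm: percolation} and Thm.~\ref{thm: FPP}}\label{sec: log}

We first evaluate $\Sigma_p$ on $\G_{a,b}$. Since $L(x)^m=a\log x+O((\log x)^\beta)$, the estimate \eqref{eq: free} shows that the $x$-th term of $\Sigma_p$ is $x^{-a\tau(p)}\exp(O((\log x)^\beta))$. Hence
\begin{equation}\label{eq: Sigma}
\Sigma_p(n)=n^{1-a\tau(p)}\exp\left(O((\log n)^\beta)\right)\quad\text{if }p_c<p\leq p_a,
\end{equation}
while $\Sigma_p(\infty)<\infty$ if $p>p_a$.

At $p=p_a$ we need more precision. For large $L$, we have $\ell_{L+1}=\lceil\exp((L-b)^m/a)-1\rceil$, so $|I_L|/\ell_{L+1}\to1$. Using $\tau(p_a)=1/a$ and the definition \eqref{eq: kappa} of $\kappa_L$,
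\begin{equation}\label{eq: plateau}
\log\frac{|I_L|\,q(L)}{L^d}=\frac{(L-b)^m-L^m}{a}+\kappa_LL^{m-1}+O(\log L)=\left(\kappa_L-\frac{mb}{a}+o(1)\right)L^{m-1}.
\end{equation}
The coefficient of $L^{m-1}$ on the right has upper limit $(m/a)(b_c-b)$. So $\Sigma_{p_a}(\infty)<\infty$ if $b>b_c$. If $b<b_c$, then \eqref{eq: plateau} and $L(n)^{m-1}\sim(a\log n)^\beta$ give
\begin{equation}\label{eq: Sigma_critical}
\limsup_{n\to\infty}\frac{\log\Sigma_{p_a}(n)}{(\log n)^\beta}=\frac{m}{a}(b_c-b)\,a^\beta=m\,a^{-1/m}(b_c-b).
\end{equation}
Here the upper bound comes from summing over $L\leq L(n)$. The lower bound comes from taking $n=\ell_{L+1}-1$ along a sequence with $\kappa_L\to\kappa(p_a)$.

\begin{proof}[Proof of Thm.~\ref{thm: percolation}]
The critical probability is $p_a$ by item 3 of Thm.~\ref{thm: general}, and $0<b_c<\infty$ by Thm.~\ref{thm: tube}. We have just seen that $\Sigma_{p_a}(\infty)$ is finite for $b>b_c$ and infinite for $b<b_c$. Item 2 of Thm.~\ref{thm: general} gives the result.
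\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm: FPP}]
As in \cite[Sec.~3]{DL25}, we evaluate the weights along an optimal path for $T_f^B$, chosen as a function of the set of open edges. Together with \eqref{eq: chain}, this gives
\begin{equation}\label{eq: upper}
\EE T_n\leq\EE[t_e\mid t_e>0]\,\EE T_f^B(0,P(n))\leq C+C\Sigma_p(n).
\end{equation}
This proves item 2, and with \eqref{eq: Sigma} it proves the upper bound for the mean in item 1. By Markov's inequality and the Borel-Cantelli lemma, almost surely $T_{2^k}\leq k^2\EE T_{2^k}$ for all large $k$. Since $T_n$ is nondecreasing, the almost sure upper bound follows.

For the lower bounds, take $\delta>0$ with $F(\delta)<1$, and regard the edges with $t_e\leq\delta$ as open. Each cut window then costs more than $\delta$, so
\begin{equation}\label{eq: lower}
T_n\geq\delta\,\mathcal{N}_{F(\delta)}(n).
\end{equation}
The lower bounds in item 1 are trivial unless $p<p_a$. In that case $F(\delta)<p_a$ for small $\delta$. By \eqref{eq: windows} and \eqref{eq: Sigma}, the mean of $\mathcal{N}_{F(\delta)}(n)$ is at least $n^{1-a\tau(F(\delta))-o(1)}$. A sum of independent indicators with diverging mean is almost surely asymptotic to its mean. Letting $\delta\downarrow0$ and using the continuity of $\tau$ completes item 1.

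Finally, suppose that $F(\delta)=p$. Then \eqref{eq: windows}, \eqref{eq: upper} and \eqref{eq: lower} give
\[
c\Sigma_p(n)-C\leq\EE T_n\leq C\Sigma_p(n)+C.
\]
Item 3 follows from \eqref{eq: Sigma} and \eqref{eq: Sigma_critical}.
\end{proof}

\end{document}
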